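\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\W}{\mathscr W}

\begin{document}

\title[Complexity of functions on $\omega$-narrow groups]
{The Exact Bound for the Complexity\\ of Continuous Functions\\ on $\omega$-Narrow Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every continuous real-valued function on an $\omega$-narrow topological group factors
through a continuous homomorphism onto a group of weight at most $2^\omega$. This solves a problem of Tkachenko.
The bound is attained on the product of a Lindel\"of group and a second countable group. For $\tau$-narrow
groups, the exact bound is $2^\tau$.
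\end{abstract}

\maketitle

\begin{definition}[see \cite{Tk2011}]
A continuous map $f$ defined on a topological group $G$ \emph{factors through} a continuous surjective
homomorphism $\pi\colon G\to K$ if $f=g\circ\pi$ for some continuous map $g$ on $K$. The \emph{complexity} of a
continuous function $f\colon G\to\mathbb R$ is the least infinite cardinal $\lambda$ such that $f$ factors through a
homomorphism onto a topological group of weight at most~$\lambda$.
\end{definition}

The groups on which all continuous functions have countable complexity are the $\mathbb R$-factorizable groups
(see \cite[Chapter~8]{AT}). Every such group is $\omega$-narrow, that is, covered by countably many translates of
each neighborhood of the identity, but the converse is false. In 1991 Tkachenko asked whether every continuous
function on an $\omega$-narrow group has complexity at most $2^\omega$ (see \cite{Tk1991} and the problem list
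\cite[Section~L]{Pearl}). He returned to this problem in \cite{Tk2011}, where he obtained the bound
$2^{2^\omega}$ for all $\omega$-narrow groups and the bound $2^\omega$ for those which are weakly Lindel\"of or
$2^\omega$-steady. We know of no later improvement.

In the opposite direction, functions of uncountable complexity have been found on the free topological group of the
Sorgenfrey line \cite{RS} and on products of two Lindel\"of groups \cite{S, R}. In the example of
Sipacheva \cite{S}, one of the factors is second countable. Here we answer Tkachenko's question in the affirmative
in ZFC, and we use the method of \cite{S} to show that every uncountable value up to $2^\omega$ occurs on
a product of the same kind. Since $\omega$-narrowness is preserved by products, subgroups, and continuous
homomorphisms, $2^\omega$ is the exact limit of what these operations can produce from $\mathbb R$-factorizable groups.

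Throughout, $\tau$, $\kappa$, and $\lambda$ are infinite cardinals, $\mathbb N=\{1,2,\dots\}$, and $w(X)$ is the weight of $X$.
Topological groups are Hausdorff unless we say otherwise, regular spaces are $T_1$, and neighborhoods need not be open.
A group $G$ with identity $e$ is \emph{$\tau$-narrow} if, for each neighborhood $V$ of $e$, there is a set $A$ with
$|A|\le\tau$ and $VA=G$. A continuous map $\pi$ is \emph{nearly open} if, for each open set $U$, the set $\pi(U)$ lies in the interior of
its closure.

Our results are collected in one statement.

\begin{theorem*}
Let $\tau$ be an infinite cardinal.
\begin{enumerate}
\item[\textup{(i)}]
If $G$ is a $\tau$-narrow group and $\kappa^\tau=\kappa$, then every continuous map of $G$ to a regular space of
weight at most $\kappa$ factors through a nearly open homomorphism onto a group of weight at most $\kappa$.
In particular, every continuous real-valued function on $G$ has complexity at most $2^\tau$.
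\item[\textup{(ii)}]
If $\tau\le\lambda\le2^\tau$, then some $\tau$-narrow Boolean group carries a continuous function of complexity $\lambda$.
\item[\textup{(iii)}]
If $\omega<\lambda\le2^\omega$, then there are zero-dimensional Boolean groups $G_1$ and $G_2$ such that all finite
powers of $G_1$ are Lindel\"of, $G_2$ is second countable and precompact, and $G_1\times G_2$ carries a continuous
function of complexity $\lambda$.
\end{enumerate}
\end{theorem*}

The construction in \cite{S} refines a metrizable topology by means of sets closed in it and then retracts a Boolean
group onto the refined space. On the level of groups, this gives neighborhoods of zero whose closures in the coarser
topology have empty interior. Assertions (ii) and (iii) carry this construction as far as $2^\tau$. For (i), we need a
separate argument, which shows that such neighborhoods disappear once the coarser topology is suitably chosen and
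is allowed to have weight $2^\tau$ (Lemma~\ref{lem2}). The passage from nearly open maps to the factorization of
functions is a familiar one; see, e.g., \cite{VK}, where groups with sufficiently many nearly open homomorphisms onto second
countable groups are studied.

In Lemmas \ref{lem1}--\ref{lem4}, $G$ is a $\tau$-narrow group and $\kappa^\tau=\kappa$, so that
$\kappa\ge2^\tau\ge\tau^+$. Let $\mathscr N$ be the family of all neighborhoods of $e$ in $G$. For each
$W\in\mathscr N$, we fix a symmetric $W'\in\mathscr N$ and a set $A_W\subset G$ such that
$$
(W')^3\subset W,\qquad |A_W|\le\tau,\qquad W'A_W=G.
$$

\begin{definition}
A family $\W\subset\mathscr N$ is \emph{admissible} if $|\W|\le\kappa$ and the following conditions hold:
\begin{enumerate}
\item[(a)]
$G\in\W$, and $\W$ is closed under finite intersections;
\item[(b)]
if $W\in\W$, then $W'\in\W$ and $a^{-1}W'a\in\W$ for all $a\in A_W$;
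\item[(c)]
if $|I|\le\tau$, $W_i\in\W$ and $D_i\subset A_{W_i}$ for $i\in I$, and the set
$\bigcap_{i\in I}W_i'D_i$ is a neighborhood of $e$ in $G$, then this set belongs to $\W$.
\end{enumerate}
The intersection of the empty family is understood to be $G$.
\end{definition}

\begin{lemma}
\label{lem1}
\begin{enumerate}
\item[\textup{(1)}]
Every subfamily of $\mathscr N$ of cardinality at most $\kappa$ is contained in an admissible family.
\item[\textup{(2)}]
If $\alpha<\kappa^+$ has cofinality $\tau^+$, then the union of any increasing $\alpha$-sequence of admissible families is admissible.
\item[\textup{(3)}]
Every admissible family $\W$ is a neighborhood base at $e$ of a possibly non-Hausdorff group topology $t_\W$ on $G$.
There is a continuous homomorphism $\pi_\W$ of $G$ onto a group $K_\W$ with $w(K_\W)\le\kappa$ such that $t_\W$
consists of the preimages of the open subsets of $K_\W$.
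\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (a)--(c) say that $\W$ is closed under certain operations, each of which involves at most $\tau$
elements of $\W$. This gives (2). Applied to a family of cardinality at most $\kappa$, these operations produce at most
$(\kappa\cdot2^\tau)^\tau=\kappa$ sets. Iterating them $\tau^+$ times, we obtain (1).

By (a), $\W$ is a filter base, and by (b), each $W\in\W$ contains the square of the symmetric set $W'\in\W$.
Given $W\in\W$ and $x\in G$, write $x=ya$ with $y\in W'$ and $a\in A_W$. Then
$$
x(a^{-1}W'a)x^{-1}=yW'y^{-1}\subset W.
$$
Hence $\W$ is a neighborhood base at $e$ of a group topology $t_\W$, which is coarser than the topology of $G$.
Let $K_\W$ be the quotient of $(G,t_\W)$ by the closure $\bigcap\W$ of $\{e\}$, and let $\pi_\W$ be the quotient map.
Every $t_\W$-open set is a union of cosets of $\bigcap\W$, so $t_\W$ has the stated form. The character of $K_\W$ is at
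most $\kappa$, and so is its density, because $\bigcup_{W\in\W}A_W$ is $t_\W$-dense. The weight of a topological group
does not exceed the product of its character and density, so $w(K_\W)\le\kappa$.
\end{proof}

We write $\cl_\W S$ for the closure of a set $S\subset G$ in $t_\W$ and $\overline S$ for its closure in the original
topology. As in any group topology, $\cl_\W S=\bigcap_{W\in\W}WS$.

\begin{lemma}
\label{lem2}
Let $\W$ be an admissible family. Then, for every $U\in\mathscr N$, the set $\cl_\W U$ contains an element of $\W$.
Consequently, $\pi_\W$ is nearly open, and $\overline O=\cl_\W O$ for every $t_\W$-open set $O$.
\end{lemma}

\begin{proof}
Put $V=U'$ and $A=A_U^{-1}$. Then $V$ is symmetric, $V^3\subset U$, $|A|\le\tau$, and $AV=G$. Let
$I=A\setminus\cl_\W(V^2)$. For each $a\in I$, choose $W_a\in\W$ such that $a\notin W_aV^2$ and put
$$
D_a=\{x\in A_{W_a}: W_a'x\cap V\ne\varnothing\}.
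$$
The sets $W_a'x$ with $x\in A_{W_a}$ cover $G$, and $D_a\subset W_a'V$. Therefore,
$$
V\subset W_a'D_a\subset W_aV. \eqno(*)
$$
By the first inclusion in $(*)$, the set $E=\bigcap_{a\in I}W_a'D_a$ is a neighborhood of $e$ in $G$. Thus $E\in\W$ by
condition (c).

Take any $x\in E$ and choose $a\in A$ with $x\in aV$; then $a\in xV$. If $a$ belonged to $I$, the second
inclusion in $(*)$ would give $x\in W_aV$ and hence $a\in W_aV^2$, contrary to the choice of $W_a$. So
$a\in\cl_\W(V^2)$, and
$$
x\in\cl_\W(V^2)\,V\subset\cl_\W(V^3)\subset\cl_\W U.
$$
This proves that $E\subset\cl_\W U$.

Applying translations, we see that if $U$ is any open subset of $G$, then $\cl_\W U$ is a $t_\W$-neighborhood of each
point of $U$. In other words, $\pi_\W$ is nearly open. Finally, let $O$ be $t_\W$-open and let $U=G\setminus\overline O$.
Then $\cl_\W U$ misses $O$, so no point of $U$ belongs to $\cl_\W O$. Hence $\cl_\W O=\overline O$.
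\end{proof}

It is known that the cellularity of a $\tau$-narrow group is at most $2^\tau$ (see \cite[Section~5.4]{AT}).
Combined with the usual pressing-down argument, Lemma~\ref{lem2} yields this fact in a stronger form.

\begin{lemma}
\label{lem3}
Let $O_\alpha$, $\alpha<\kappa^+$, be nonempty open subsets of $G$. Then there is a set $\Sigma\subset\kappa^+$ of
cardinality $\kappa^+$ such that the family $\{O_\alpha:\alpha\in\Sigma\}$ has the finite intersection property.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem1}, we construct an increasing sequence of admissible families $\W_\alpha$, $\alpha<\kappa^+$,
with topologies $t_\alpha=t_{\W_\alpha}$. We require that $\W_\alpha=\bigcup_{\beta<\alpha}\W_\beta$ if $\alpha$ has
cofinality $\tau^+$ and that $\W_{\alpha+1}$ contain $O_\alpha x^{-1}$ for some $x\in O_\alpha$. After replacing each
$O_\alpha$ by its $t_{\alpha+1}$-interior, which is nonempty, we may assume that $O_\alpha\in t_{\alpha+1}$.

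Let $\alpha$ have cofinality $\tau^+$. By Lemma~\ref{lem2}, $\cl_{\W_\alpha}O_\alpha$ contains a set $Wx$ with $x\in G$ and
$W\in\W_\beta$ for some $\beta<\alpha$. Choose $a\in A_W$ for which $x\in W'a$. Then $W'a\subset W'W'x\subset Wx$, so
$$
W'a\subset\cl_{\W_\alpha}O_\alpha.
$$
The ordinals of cofinality $\tau^+$ form a stationary subset of $\kappa^+$. By Fodor's lemma, the same $\beta$ serves
for $\kappa^+$ of them. For this $\beta$, there are at most $\kappa$ pairs $(W,a)$. Hence $\beta$, $W$, and $a$ are the same for all
$\alpha$ in a set $\Sigma$ of cardinality $\kappa^+$.

Let $P$ be the $t_\beta$-interior of $W'a$; it contains $a$. If $\alpha_1<\dots<\alpha_n$ belong to $\Sigma$, then
$P\cap O_{\alpha_1}\cap\dots\cap O_{\alpha_{n-1}}$ is a $t_{\alpha_n}$-open subset of the $t_{\alpha_n}$-closure of
$O_{\alpha_n}$. If this set is nonempty, then it meets $O_{\alpha_n}$. Induction on $n$ completes the proof.
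\end{proof}

\begin{lemma}
\label{lem4}
For every open set $O\subset G$, there is an admissible family $\W$ such that $\overline O$ is $t_\W$-closed.
\end{lemma}

\begin{proof}
Call a nonempty set \emph{simple} if it belongs to $t_\W$ for some admissible $\W$. By Lemma~\ref{lem1}\,(1), every
nonempty open subset of $G$ contains a simple set. Hence the union $O_0$ of a maximal disjoint family of simple subsets
of $O$ is dense in $O$. This family has cardinality at most $\kappa$ by Lemma~\ref{lem3}. Applying Lemma~\ref{lem1}\,(1)
again, we find a single admissible $\W$ for which all its members are $t_\W$-open. Now
$\overline O=\overline{O_0}=\cl_\W O_0$ by Lemma~\ref{lem2}.
\end{proof}

We turn to the examples. For a set $Y$, let $B(Y)$ be the group of finite subsets of $Y$, with symmetric difference as
the addition. The map $r$ defined below is a variant of the retractions of Boolean groups constructed in
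\cite{GRS} and~\cite{S}.

Let $Z$ be the set of all sequences of zeros and ones of length at most $\tau$. The length of $z$ is denoted by
$\ell(z)$, and $s\subset z$ means that $s$ is an initial segment of $z$. For $s\in Z$, we put
$[s]=\{z\in Z:s\subset z\}$ and define a homomorphism $p_s\colon B(Z)\to\mathbb Z/2\mathbb Z$ by
$$
p_s(F)=|F\cap[s]|\bmod 2.
$$
For $z\in Z$, let $N(z)$ consist of the empty sequence and both one-term extensions of each $z|\alpha$ with
$\alpha\le\ell(z)$ and $\alpha<\tau$. We put
$$
\mathbf H_z=\{F\in B(Z): p_s(F)=0\text{ for all }s\in N(z)\}.
$$

Let us say that $F\in B(Z)$ \emph{selects} $z\in Z$ if, for every $\alpha<\ell(z)$, the sequence $z|(\alpha+1)$ is the only
one-term extension $s$ of $z|\alpha$ with $p_s(F)=1$. The sequences selected by $F$ form a chain, which contains the
empty sequence and is closed under initial segments and unions. We denote the largest element of this chain by $r(F)$.

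\begin{lemma}
\label{lem5}
Let $F\in B(Z)$, and let $s,z\in Z$.
\begin{enumerate}
\item[\textup{(1)}]
We have $r(\{z\})=z$. The sequence $r(F)$ is empty or is an initial segment of an element of $F$.
\item[\textup{(2)}]
If $z\subset r(F)$, then $r(F+\mathbf H_z)\subset[z]$. If $z=r(F)$, then $r(F+\mathbf H_z)=\{z\}$.
\item[\textup{(3)}]
If $s\not\subset z$, then all singletons $\{x\}$ with $x\in[s]$ lie in one coset of $\mathbf H_z$.
The index of $\mathbf H_z$ in $B(Z)$ is at most $\tau$.
\item[\textup{(4)}]
If $F\ne0$, then $F\notin\mathbf H_t$ for some initial segment $t$ of an element of $F$ with $\ell(t)<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The singleton $\{z\}$ selects $z$ and no proper extension of $z$. For each $\alpha<\ell(r(F))$, some element of $F$
extends $r(F)|(\alpha+1)$. Since $F$ is finite, one element serves for all such $\alpha$.

(2) The values $p_u(F)$ for $u\in N(z)$ determine whether $F$ selects $z$ and whether it selects a one-term extension
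of $z$. These values are constant on $F+\mathbf H_z$.

(3) Let $s_0$ be the shortest initial segment of $s$ which is not an initial segment of $z$. Then $s_0\in N(z)$.
All proper initial segments of any $u\in N(z)$ are initial segments of $z$. Hence, for $x\in[s]$, we have $u\subset x$ if and
only if $u\subset s_0$, and the coset of $\{x\}$ depends only on $s_0$. Since $|N(z)|\le\tau$ and $z$ has at most $\tau$
initial segments, the singletons occupy at most $\tau$ cosets of $\mathbf H_z$. These cosets generate $B(Z)/\mathbf H_z$.

(4) Take $y\in F$ having no proper extension in $F$. If $y$ is the empty sequence, let $t=y$. Otherwise, there is an
$\alpha<\ell(y)$ such that $y$ is the only element of $F$ extending $t=y|(\alpha+1)$. In both cases, $t\in N(t)$ and $p_t(F)=1$.
\end{proof}

Suppose that a nonempty set $Y\subset Z$ is closed under initial segments and that
$\{y\in Y:\ell(y)<\tau\}\subset R\subset Y$. We denote by $B_R(Y)$ the group $B(Y)$ with the topology in which the finite
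intersections of the subgroups $\mathbf H_z\cap B(Y)$, $z\in R$, form a base at zero. By Lemma~\ref{lem5}, this group is
Hausdorff, zero-dimensional, and $\tau$-narrow, its weight is at most $\tau\cdot|R|$, and $r$ maps it onto $Y$.

In the next three lemmas, $\tau=\omega$. Thus $Z=T\cup C$, where $T$ is the countable set of finite sequences and
$C=\{0,1\}^\omega$. Let $\varepsilon$ be the topology on $Z$ whose base consists of the sets $\{t\}$ and $[t]$, $t\in T$.
These sets are clopen, and $\varepsilon$ is a separable metrizable topology which induces the usual topology on the
Cantor set $C$. We need the following theorem of Przymusi\'nski.

\begin{lemma}[{\cite{Prz}; see also \cite[Theorem~24.3]{Ch} and \cite[Lemma~2]{S}}]
\label{lem6}
There are disjoint sets $S_1,S_2\subset C$ of cardinality $2^\omega$ such that, for $i=1,2$ and $n\in\mathbb N$, every
closed subset of $C^n$ disjoint from $S_i^n$ is covered by countably many sets of the form $\{x\in C^n:x_j=c\}$, where
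$j\le n$ and $c\in C$.
\end{lemma}

Fix a set $M\subset S_2$. As in Michael's example \cite{M}, let $X_1$ be the space obtained from $(Z,\varepsilon)$ by
isolating all points of $M$, and let $X_2$ be the subspace $T\cup M$ of $(Z,\varepsilon)$. The sets of isolated points of
these spaces are $R_1=T\cup M$ and $R_2=T$. We put
$$
G_1=B_{R_1}(X_1),\qquad G_2=B_{R_2}(X_2).
$$

\begin{lemma}[{cf.\ \cite[Lemma~3]{S}}]
\label{lem7}
All finite powers of $X_1$ are Lindel\"of.
\end{lemma}

\begin{proof}
The space $X_1^0$ is a point. Suppose that $X_1^{n-1}$ is Lindel\"of, and consider an open cover $\gamma$ of $X_1^n$.
Let $O$ be the union of all open subsets of $(Z,\varepsilon)^n$ which are contained in elements of $\gamma$.
Since $\varepsilon$ has a countable base, countably many elements of $\gamma$ cover $O$. Since $S_1\cap M=\varnothing$,
we have $S_1^n\subset O$. Applying Lemma~\ref{lem6} to $C^n\setminus O$ and recalling that $T$ is countable, we see that
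$X_1^n\setminus O$ is covered by countably many sets of the form $\{x\in X_1^n:x_j=z\}$. Each of them is homeomorphic
to $X_1^{n-1}$ and so is covered by countably many elements of~$\gamma$.
\end{proof}

\begin{lemma}
\label{lem8}
For $i=1,2$, the map $x\mapsto\{x\}$ of $X_i$ to $G_i$ and the map $r\colon G_i\to X_i$ are continuous. Thus $X_i$ is a
retract of $G_i$.
\end{lemma}

\begin{proof}
Let $c$ be a nonisolated point of $X_i$, and let $z\in R_i$. Then $c\in C$ and $c\ne z$, so some finite initial segment $s$
of $c$ is not an initial segment of $z$. By Lemma~\ref{lem5}\,(3), $\{x\}\in\{c\}+\mathbf H_z$ for all $x$ in the
neighborhood $[s]\cap X_i$ of $c$. Hence the first map is continuous.

Let $F\in G_i$. If $r(F)\in R_i$, then $r$ is constant on a neighborhood of $F$ by Lemma~\ref{lem5}\,(2). Otherwise, the sets
$[t]\cap X_i$ with $t\in T$ and $t\subset r(F)$ form a base at $r(F)$, and $r(F+\mathbf H_t)\subset[t]$ for each such $t$,
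again by Lemma~\ref{lem5}\,(2).
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of the theorem]
(i) Let $f\colon G\to Y$ be continuous, where $Y$ is a regular space with a base $\mathscr P$ of cardinality at most $\kappa$.
For $P\in\mathscr P$, let $\Phi_P$ be the closure in $G$ of the open set $f^{-1}(Y\setminus\overline P)$. By
Lemmas~\ref{lem4} and~\ref{lem1}\,(1), there is an admissible family $\W$ for which all the sets $\Phi_P$ are $t_\W$-closed.
Since $Y$ is regular and $\Phi_P$ misses $f^{-1}(P)$, every closed set $Q\subset Y$ satisfies
$$
f^{-1}(Q)=\bigcap\{\Phi_P: P\in\mathscr P,\ \overline P\cap Q=\varnothing\}.
$$
Thus $f$ is continuous with respect to $t_\W$. It follows from Lemma~\ref{lem1}\,(3) that $f$ is constant on the fibers
of $\pi_\W$ and that the induced map $K_\W\to Y$ is continuous. We have $w(K_\W)\le\kappa$, and $\pi_\W$ is nearly open by
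Lemma~\ref{lem2}. For real-valued functions, we take $\kappa=2^\tau$.

(ii) Choose $\lambda$ sequences of length $\tau$, and let $Y\subset Z$ be the set of all their initial segments. Then
$|Y|=\lambda$. Put $H=B_Y(Y)$. The group $H\times H$ is $\tau$-narrow and has weight at most $\lambda$. By
Lemma~\ref{lem5}\,(2), $r$ is locally constant on $H$. Therefore, the characteristic function $f$ of the set
$$
\{(F_1,F_2)\in H\times H: r(F_1)=r(F_2)\}
$$
is continuous (a discrete diagonal is used in a similar way in \cite{R}). Its complexity is at most $w(H\times H)\le\lambda$.

Suppose that $f=g\circ\pi$, where $\pi\colon H\times H\to K$ is a continuous surjective homomorphism and $g$ is continuous.
For $y\in Y$, let $u(y)=\pi(\{y\},0)$ and $v(y)=\pi(0,\{y\})$. The continuous function $k\mapsto g(k+v(y))$ on $K$
equals $1$ at $u(y)$ and $0$ at $u(x)$ for all $x\ne y$. Hence $u(Y)$ is a discrete subspace of $K$ of cardinality
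$\lambda$, and $w(K)\ge\lambda$.

(iii) Take $M\subset S_2$ with $|M|=\lambda$ and the corresponding groups $G_1$ and $G_2$. Each $G_1^n$ is a countable union
of continuous images of finite powers of $X_1$, so it is Lindel\"of by Lemmas~\ref{lem7} and~\ref{lem8}. The group $G_2$ is
second countable. It is precompact, because $N(t)$ is finite for $t\in T$. Moreover, $w(G_1\times G_2)\le\lambda$.

The set $\Delta=\{(t,t):t\in T\}$ consists of isolated points of $X_1\times X_2$. It is also closed. Indeed, a limit
point of $\Delta$ would have the form $(m,m)$ with $m\in M$, but $\{m\}\times X_2$ is open and misses $\Delta$. By
Lemma~\ref{lem8}, the characteristic function $f$ of the set
$$
\{(F_1,F_2)\in G_1\times G_2:(r(F_1),r(F_2))\in\Delta\}
$$
is continuous, and its complexity is at most $\lambda$.

Suppose that $f=g\circ\pi$, where $\pi\colon G_1\times G_2\to K$ is a continuous surjective homomorphism and $g$ is
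continuous. Let $\mathscr P$ be a base of $K$. The maps $u(x)=\pi(\{x\},0)$ and $v(y)=\pi(0,\{y\})$ are continuous on
$X_1$ and $X_2$, respectively, and $(x,y)\mapsto g(u(x)+v(y))$ is the characteristic function of $\Delta$.

Let $m\in M$. Since $g$ takes only the values $0$ and $1$, there are open sets $U\ni u(m)$ and $V\ni v(m)$ such that $g$
vanishes on $U+V$. Choose a finite $t\subset m$ with $v([t]\cap X_2)\subset V$ and a set $P\in\mathscr P$ with
$u(m)\in P\subset\overline P\subset U$. The open subset $u^{-1}(U)\cap[t]$ of $X_1$ contains no $s\in T$, since
otherwise $g(u(s)+v(s))$ would be $0$. Every point of $C\setminus M$ lies in the closure of $T$ in $X_1$, so
$u^{-1}(U)\cap[t]\subset M$. It follows that $u^{-1}(\overline P)\cap[t]$ is a closed discrete subspace of the
Lindel\"of space $X_1$. Hence this set is countable, and it contains $m$.

Thus $M$ is covered by countable sets indexed by pairs from $\mathscr P\times T$. Since $|M|=\lambda>\omega$, we conclude
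that $|\mathscr P|\ge\lambda$. So the complexity of $f$ equals $\lambda$.
\end{proof}

In (i), ``nearly open'' cannot be replaced by ``open.'' Indeed, endow $(\mathbb Z/2\mathbb Z)^\omega$ with the topology
generated by all its homomorphisms to $\mathbb Z/2\mathbb Z$. This group is precompact and has weight $2^{2^\omega}$.
The standard map of it onto the Cantor set in $\mathbb R$ is continuous and injective, so any open homomorphism through which
this map factors is a topological isomorphism.

\end{document}
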